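\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Tur\'{a}n numbers of the 1-subdivisions of $K_{3,7}$ and $K_{s,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{s,t}'$ be the graph formed by inserting one new vertex into each edge of $K_{s,t}$. Conlon, Janzer and Lee proved that $\ex(n,K_{s,t}')=O(n^{\frac32-\frac1{2s}})$ and asked how large $t$ must be for this bound to be tight. For $s=3$, Zhang, Xu and Ge showed by computer algebra that $t=30$, and later that $t=25$, is enough. Using a Hermitian form over a finite field, we prove that
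\begin{align*}
\ex(n,K_{3,7}')\ge\Big(\frac12-o(1)\Big)n^{\frac43}.
\end{align*}
The graphs are explicit and the proof needs no computer. For general $s$, a second construction lowers the sufficient value of $t$ from $s^{O(s^2)}$ to $(2s)^{2s}$ when $s$ is odd, and to $(2s)^{4s}$ when $s$ is even.
\end{abstract}

\section{Introduction}
A graph is $H$-free if it has no subgraph isomorphic to $H$, and the Tur\'{a}n number $\ex(n,H)$ is the largest number of edges of an $H$-free graph on $n$ vertices. The Erd\H{o}s--Stone theorem \cite{ES46} gives its asymptotic value unless $H$ is bipartite, in which case even the order of magnitude is usually unknown. For complete bipartite graphs, the bound $\ex(n,K_{s,t})=O(n^{2-1/s})$ of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54} is tight for all $t\ge s$ when $s=2,3$ \cite{Brown66,ERS66}. For larger $s$, the norm graphs \cite{ARS99,KRS96} attain it when $t>(s-1)!$, and a construction of Bukh \cite{Bukh24} attains it when $t>9^{s+o(s)}$.

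Write $H'$ for the $1$-subdivision of $H$, in which every edge of $H$ receives one new vertex of degree $2$. Kang, Kim and Liu proposed the following relation between the Tur\'{a}n numbers of $H$ and $H'$.
\begin{conjecture}[\cite{KKL21}]\label{conj}
If $H$ is bipartite and $\ex(n,H)=O(n^{1+\alpha})$ with $\alpha>0$, then $\ex(n,H')=O(n^{1+\frac{\alpha}{2}})$.
\end{conjecture}
They showed that it implies the rational exponents conjecture. The latter has recently been proved in \cite{CJJ26}, where Conjecture~\ref{conj} is listed as still open.

For complete bipartite graphs, Conlon, Janzer and Lee \cite{CJL21} obtained
\begin{align}\label{upper}
\ex(n,K_{s,t}')=O(n^{\frac32-\frac1{2s}})\qquad\text{for }2\le s\le t.
\end{align}
The random algebraic construction of Bukh and Conlon \cite{BC18} matches (\ref{upper}) once $t$ is very large, and this led to the following question.
\begin{problem}[\cite{CJL21}]\label{prob}
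For $s\ge2$, let $t(s)$ be the least $t$ with $\ex(n,K_{s,t}')=\Omega(n^{\frac32-\frac1{2s}})$. How large is $t(s)$?
\end{problem}
Verstra\"{e}te and Williford \cite{VW19} proved that $t(2)\le3$, while $t(2)=2$ is equivalent to $\ex(n,C_8)=\Omega(n^{5/4})$. According to Zhang, Xu and Ge \cite{ZXG20}, the method of \cite{BC18} gives $t(s)\le s^{O(s^2)}$, with a value of about $10^{56}$ for $s=3$. In the same paper they proved $t(3)\le30$ by an explicit construction, analysed with resultants in MAGMA, and they raised the case $s\ge4$. They later reached $t(3)\le25$ \cite{ZXG21}. To our knowledge, these are the best earlier bounds. Our main result is that $t(3)\le7$.

\begin{theorem}\label{thm1}
$\ex(n,K_{3,7}')\ge(\frac12-o(1))n^{\frac43}$.
\end{theorem}

We also improve the general bound to $s^{O(s)}$.

\begin{theorem}\label{thm2}
Let $s\ge3$. Put $t=(2s)^{2s}$ if $s$ is odd and $t=(2s)^{4s}$ if $s$ is even. Then $\ex(n,K_{s,t}')=\Omega(n^{\frac32-\frac1{2s}})$.
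\end{theorem}

In view of (\ref{upper}), both theorems give the correct order of magnitude.

\begin{corollary}
$\ex(n,K_{3,t}')=\Theta(n^{\frac43})$ for all $t\ge7$, and $\ex(n,K_{s,t}')=\Theta(n^{\frac32-\frac1{2s}})$ for all $s\ge3$ and $t\ge(2s)^{4s}$.
\end{corollary}

As in \cite{ZXG20}, we prove Theorem~\ref{thm1} by fixing three vertices and counting the solutions of a polynomial system. The gain comes from using a different graph, whose vertices are the unit vectors of a Hermitian plane. In this graph, having a common neighbor forces a single norm equation, and the system reduces to two plane cubics with three known common points. Theorem~\ref{thm2} is not explicit. It combines generic polynomials with B\'{e}zout's inequality, as was done for $K_{s,t}$ in \cite{BBK13,Bukh24}. Its dimension count sorts curves by the dimension of their span, a device found in the work of Eckl and Pukhlikov \cite{EP12} and of Tseng \cite{Tseng17}.

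Section~\ref{pre} collects the algebraic tools. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{three} and~\ref{general}, and Section~\ref{conclusion} discusses what remains open.

\section{Preliminaries}\label{pre}
Let $p$ be an odd prime. For $x\in\F_{p^2}$, write $\bar x=x^p$, $N(x)=x\bar x$ and $\Tr(x)=x+\bar x$. The norm $N$ vanishes only at $0$ and takes each value of $\F_p^*$ exactly $p+1$ times. On $\F_{p^2}^2$ we use the nondegenerate Hermitian form
\begin{align*}
\ip uv=u_1\bar v_1+u_2\bar v_2.
\end{align*}
If $\ip vv=1$, then $v$ and $v^\perp:=(-\bar v_2,\bar v_1)$ form an orthonormal basis.

\begin{definition}
The circle with center $c\in\F_{p^2}$ and radius $r\in\F_p$ is the set $\{x\in\F_{p^2}:N(x-c)=r\}$.
\end{definition}

\begin{lemma}\label{circle}
Two circles with three common points have the same center and the same radius.
\end{lemma}
\begin{proof}
After a translation the circles are $N(x)=r$ and $N(x-c)=r'$, where $r\ne0$. Substituting $\bar x=r/x$ into the second equation gives $\bar cx^2+(r'-r-N(c))x+cr=0$. Since this has three roots, $c=0$ and $r'=r$.
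\end{proof}

We need two standard facts about varieties over an algebraically closed field $\K$. Our varieties are quasi-projective and may be reducible.

\begin{lemma}[B\'{e}zout, see {\cite[Example 12.3.1]{Fulton}}]\label{bezout}
Two projective plane curves of degrees $d_1,d_2$ without a common component have at most $d_1d_2$ common points. A system of $m$ polynomials of degree at most $d$ has at most $d^m$ isolated zeros in $\K^m$.
\end{lemma}

\begin{lemma}[Dimension of fibers, see {\cite[Chapter 1, Section 6]{Shaf}}]\label{fiber}
Let $Z\to Y$ be a morphism of varieties. If all fibers have dimension at most $r$, then $\dim Z\le\dim Y+r$. In any case, the points of $Y$ whose fiber has dimension at least $r$ lie in a closed set of dimension at most $\dim Z-r$.
\end{lemma}

Call $u^1,\dots,u^r\in\K^m$ \emph{$e$-independent} if for each $j$ there is a polynomial of degree at most $e$ which is $1$ at $u^j$ and $0$ at $u^{j'}$ for all $j'\ne j$. The next lemma is a form of a well-known estimate for the Hilbert function of a curve (compare \cite{EP12,Tseng17}).

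\begin{lemma}\label{hilbert}
Let $C$ be an irreducible curve, and let $u:C\to\K^m$ be a morphism whose image spans an affine subspace of dimension $d\ge1$. Let $e\ge1$ and $r=de+1$. Then $u(w^1),\dots,u(w^r)$ are $e$-independent for all $(w^1,\dots,w^r)$ in a nonempty open subset of $C^r$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $1$ pull back to a $(d+1)$-dimensional space of functions on $C$. At a fixed smooth point, the nonzero members of this space have $d+1$ different orders of vanishing. The $e$-fold sumset of a set of $d+1$ integers has at least $de+1$ elements. Taking products, we find polynomials $g_1,\dots,g_r$ of degree at most $e$ whose pullbacks have different orders, and are therefore linearly independent. Hence $\det(g_i(u(w^j)))$ is not identically zero on $C^r$, and the set where it is nonzero has the required property.
\end{proof}

\section{Construction of $K_{3,7}'$-free graphs}\label{three}
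Throughout this section $p\ge19$ is a prime. In $\F_p$ we set
\begin{align*}
\gamma=\frac25,\qquad \rho=\gamma^2=\frac4{25},\qquad \sigma=(1-\rho)^2,
\end{align*}
so that $\rho\ne0,1$. Let $\Gamma$ be the circle with center $\rho$ and radius $\sigma$. Expanding its equation, we see that
\begin{align}\label{gamma}
h\in\Gamma\iff N(h)=\rho\Tr(h)+1-2\rho.
\end{align}
The value of $\gamma$ is chosen for the sake of the following lemma.

\begin{lemma}\label{param}
We have $0\notin\Gamma$ and $-\frac12\notin\Gamma$, and no $h\in\Gamma$ satisfies $N(h)=\rho$.
\end{lemma}
\begin{proof}
By (\ref{gamma}), the first two claims say that $1-2\rho=\frac{17}{25}$ and $1-4\rho=\frac9{25}$ are nonzero. If $h\in\Gamma$ and $N(h)=\rho$, then $\Tr(h)=3-\rho^{-1}=-\frac{13}4$, and so
\begin{align*}
(X-h)(X-\bar h)=X^2+\frac{13}4X+\frac4{25}=\Big(X+\frac1{20}\Big)\Big(X+\frac{16}5\Big).
\end{align*}
Thus $h\in\F_p$, that is, $h=\bar h$. But the two roots differ by $\frac{63}{20}\ne0$.
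\end{proof}

\begin{construction}
Let $G_p$ be the graph on $V=\{v\in\F_{p^2}^2:\ip vv=1\}$ in which $u$ and $v$ are adjacent when
\begin{align*}
\ip uv=\gamma.
\end{align*}
\end{construction}
Since $\gamma\in\F_p\setminus\{1\}$, this relation is symmetric and has no loops. Sorting the vertices by $N(v_1)$ gives $|V|=(p-2)(p+1)^2+2(p+1)=p^3-p$. The neighbors of $v$ are the vectors $\gamma v+\lambda v^\perp$ with $N(\lambda)=1-\rho$, so $G_p$ is $(p+1)$-regular.

\begin{lemma}\label{common}
Distinct vertices $a,w$ have at most one common neighbor. If they have one, then $\ip wa\in\Gamma$.
\end{lemma}
\begin{proof}
Let $v$ be a common neighbor. If $w=\lambda a$, then $\gamma=\ip wv=\lambda\gamma$ and $w=a$. Hence $a,w$ are linearly independent, and the equations $\ip va=\ip vw=\gamma$ determine $v$. Writing $a=\gamma v+\lambda v^\perp$ and $w=\gamma v+\mu v^\perp$, we get $\ip wa-\rho=\mu\bar\lambda$, which has norm $\sigma$.
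\end{proof}

Fix three distinct vertices $a_1,a_2,a_3$. Let $W$ be the set of all $w\in V\setminus\{a_1,a_2,a_3\}$ for which there are pairwise distinct vertices $x_1,x_2,x_3$ with $x_i$ adjacent to both $a_i$ and $w$. Our aim is to show that $|W|\le6$. By Lemma~\ref{common}, every $w\in W$ satisfies
\begin{align}\label{system}
\ip ww=1,\qquad N(\ip w{a_i}-\rho)=\sigma\quad(i=1,2,3).
\end{align}

\begin{lemma}\label{line}
Every affine line of the plane $\F_{p^2}^2$ contains at most two points of $W$.
\end{lemma}
\begin{proof}
Suppose that a line $L$ with direction vector $u$ contains three points of $W$.

First let $\ip uu=0$. The only vectors orthogonal to $u$ are its multiples, so $\ip uv\ne0$ for all $v\in V$. Pick $w_0\in L\cap W$ and scale $u$ so that $\ip u{w_0}=1$. If $w_0+\lambda u\in W$, then the first equation of (\ref{system}) gives $\bar\lambda=-\lambda$. The equation for $a_1$ then becomes a quadratic equation in $\lambda$ with leading coefficient $-N(\ip u{a_1})\ne0$, and it cannot have three roots.

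So $\ip uu\ne0$, and we may scale $u$ so that $u\in V$. Put $e=u^\perp$ and write
\begin{align*}
L=\{he+\lambda u:\lambda\in\F_{p^2}\},\qquad a_i=\kappa_ie+\beta_iu,
\end{align*}
where $N(\kappa_i)+N(\beta_i)=1$. By (\ref{system}), three values of $\lambda$ satisfy
\begin{align*}
N(\lambda)=1-N(h),\qquad N(h\bar\kappa_i+\lambda\bar\beta_i-\rho)=\sigma\quad(i=1,2,3).
\end{align*}
For each $i$ there are two possibilities.
\begin{itemize}
\item If $\beta_i\ne0$, then Lemma~\ref{circle} gives $h\bar\kappa_i=\rho$ and $(1-N(h))(1-N(\kappa_i))=\sigma$. So $N(h)$ and $N(\kappa_i)$ have product $\rho^2$ and sum $2\rho$. Hence $N(h)=\rho$, and $\kappa_i=h$.
\item If $\beta_i=0$, then $N(\kappa_i)=1$ and $h\bar\kappa_i\in\Gamma$. By Lemma~\ref{param}, $h\ne0$ and $N(h)\ne\rho$.
\end{itemize}
Comparing the values of $N(h)$, we see that the same possibility occurs for all $i$. If it is the first, then $a_1,a_2,a_3\in L$, and $v=\gamma^{-1}he$ is a vertex adjacent to every vertex on $L$. For $w\in L\cap W$, Lemma~\ref{common} then forces $x_1=x_2=x_3=v$, contrary to the definition of $W$. If it is the second, then the $h\bar\kappa_i$ are three distinct points lying on $\Gamma$ and on the circle $N(x)=N(h)$. These circles have different centers, contrary to Lemma~\ref{circle}.
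\end{proof}

We now distinguish three cases, according to the position of $a_1,a_2,a_3$.

\subsection{Two of $a_1,a_2,a_3$ are linearly dependent}
Say $a_2=\varepsilon a_1$, where $N(\varepsilon)=1$ and $\varepsilon\ne1$. For $w\in W$, the element $h=\ip w{a_1}$ satisfies $N(h-\rho)=N(h-\varepsilon\rho)=\sigma$. By Lemma~\ref{circle} it has at most two possible values. Each value confines $w$ to a line, so $|W|\le4$ by Lemma~\ref{line}.

In the other two cases we assume that $a_1,a_2,a_3$ are pairwise linearly independent.

\subsection{$\ip{a_j}{a_i}=\ip{a_k}{a_i}$ for some distinct $i,j,k$}
Say $\ip{a_2}{a_1}=\ip{a_3}{a_1}=g$. Then $a_j=ga_1+\beta_ja_1^\perp$ for $j=2,3$, where $\beta_2\ne\beta_3$ and
\begin{align*}
N(\beta_2)=N(\beta_3)=b:=1-N(g)\ne0.
\end{align*}
In particular $g\ne1$. Write $w\in W$ as $w=ha_1+\eta a_1^\perp$, so that $h\in\Gamma$ and $N(\eta)=1-N(h)$. Put
\begin{align*}
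A=\bar gh-\rho,\qquad B=N(A)+b(1-N(h))-\sigma,\qquad \beta=\beta_2+\beta_3.
\end{align*}
For $j=2,3$, the equation for $a_j$ in (\ref{system}) is $N(A+\eta\bar\beta_j)=\sigma$. After expanding and multiplying by $\beta_j$, it reads $A\bar\eta\beta_j^2+B\beta_j+\bar A\eta b=0$. Subtracting these two equations and dividing by $\beta_2-\beta_3$, we obtain
\begin{align}\label{eta}
A\bar\eta\beta+B=0.
\end{align}
As $B\in\F_p$, taking norms gives
\begin{align}\label{norm}
B^2=N(\beta)N(A)(1-N(h)).
\end{align}
Now write $h=\rho+(1-\rho)\zeta$, where $\bar\zeta=\zeta^{-1}$. Then
\begin{align*}
\zeta(1-N(h))=-\rho(1-\rho)(\zeta-1)^2,\qquad \zeta N(A)=P(\zeta),\qquad \zeta B=Q(\zeta),
\end{align*}
where $P$ and $Q$ are the following polynomials of degree at most $2$:
\begin{align*}
P(X)&=\big((1-\rho)\bar gX-\rho(1-\bar g)\big)\big((1-\rho)g-\rho(1-g)X\big),\\
Q(X)&=P(X)-b\rho(1-\rho)(X-1)^2-\sigma X.
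\end{align*}
Note that $Q(1)=N(g-\rho)-\sigma$, which vanishes exactly when $g\in\Gamma$.

Suppose that $\beta=0$. Then $Q(\zeta)=0$ by (\ref{eta}). The coefficient of $X^2$ in $Q$ is $\rho(1-\rho)(2N(g)-\bar g-1)$. If it vanishes, then $g\in\F_p$ and $(g-1)(2g+1)=0$, so $g=-\frac12$ and $Q(1)\ne0$ by Lemma~\ref{param}. Thus $Q$ is not the zero polynomial. There are at most two values of $h$, and $|W|\le4$ by Lemma~\ref{line}.

Suppose that $\beta\ne0$. By (\ref{norm}), $\zeta$ is a root of
\begin{align*}
T(X)=Q(X)^2+\rho(1-\rho)N(\beta)(X-1)^2P(X).
\end{align*}
We claim that $T$ is not the zero polynomial. Otherwise $Q(1)=0$, so $g\in\Gamma$. Then $g\ne0$ by Lemma~\ref{param}, and $P$ has degree $2$. Moreover $(X-1)^2P$ is a constant times a square, so the two roots of $P$ coincide. This means that
\begin{align*}
\rho^2N(1-g)=(1-\rho)^2N(g).
\end{align*}
On the other hand, (\ref{gamma}) applied to $g$ gives $\rho N(1-g)=(1-\rho)(1-N(g))$. Hence $\rho(1-N(g))=(1-\rho)N(g)$, that is, $N(g)=\rho$. This contradicts Lemma~\ref{param} and proves the claim.

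Since $\deg T\le4$, there are at most four values of $h$. When $A\ne0$, equation (\ref{eta}) determines $\eta$ from $h$. At most one value of $h$ has $A=0$, and by Lemma~\ref{line} it accounts for at most two points of $W$. Therefore $|W|\le5$ in this case.

\subsection{$\ip{a_j}{a_i}\ne\ip{a_k}{a_i}$ for all distinct $i,j,k$}
There is a relation $\alpha_1a_1+\alpha_2a_2+\alpha_3a_3=0$ with all $\alpha_i\ne0$. Put $\alpha=\alpha_1+\alpha_2+\alpha_3$. We embed $\F_{p^2}^2$ in the projective plane with coordinates $(w:z_0)$ by $w\mapsto(w:1)$. Define linear forms $z_1,z_2,z_3,\mu_1,\mu_2$ over $\F_{p^2}$ by
\begin{align*}
z_i=\ip w{a_i}-\rho z_0,\qquad w=\mu_1a_1+\mu_2a_2.
\end{align*}
The forms $z_0,z_1,z_2$ are linearly independent, and
\begin{align}\label{relation}
\rho\bar\alpha z_0+\bar\alpha_1z_1+\bar\alpha_2z_2+\bar\alpha_3z_3=0.
\end{align}
At a point $(w:1)$ with $w\in W$, equations (\ref{system}) give $z_i\ne0$ and $\ip{a_i}w=\rho+\sigma/z_i$. We substitute this into
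\begin{align*}
\sum_{i=1}^3\alpha_i\ip{a_i}w=0\qquad\text{and}\qquad\mu_1\ip{a_1}w+\mu_2\ip{a_2}w=\ip ww=1,
\end{align*}
clear denominators and homogenize. It follows that the cubic forms
\begin{align*}
E&=\rho\alpha z_1z_2z_3+\sigma z_0(\alpha_1z_2z_3+\alpha_2z_1z_3+\alpha_3z_1z_2),\\
F&=\rho(\mu_1+\mu_2)z_1z_2+\sigma z_0(\mu_1z_2+\mu_2z_1)-z_0z_1z_2
\end{align*}
both vanish on $W$.

\begin{lemma}
If $\alpha=0$, then $|W|\le4$.
\end{lemma}
\begin{proof}
Eliminate $z_3$ by (\ref{relation}). Then $E/z_0$ is a quadratic form in $z_1,z_2$, in which $z_1^2$ has coefficient $-\sigma\alpha_2\bar\alpha_1/\bar\alpha_3\ne0$. So $z_1/z_2$ takes at most two values on $W$. Thus $W$ is covered by two lines, and Lemma~\ref{line} applies.
\end{proof}

\begin{lemma}\label{generic}
If $\alpha\ne0$, then $|W|\le6$.
\end{lemma}
\begin{proof}
We work over the algebraic closure of $\F_p$. All coefficients in (\ref{relation}) are nonzero, so no three of $z_0,z_1,z_2,z_3$ vanish at the same point. On the line $z_3=0$ we have $E=\sigma\alpha_3z_0z_1z_2$. Hence $E$ has exactly three zeros on this line, all defined over $\F_{p^2}$. We check that $F$ vanishes at none of them.
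\begin{itemize}
\item At $z_2=z_3=0$ we may take $z_0=1$, and then $F=\sigma\mu_2z_1$. If $F=0$, then $w=\mu_1a_1$ and $\mu_1\ip{a_1}{a_2}=\rho=\mu_1\ip{a_1}{a_3}$. This gives $\ip{a_2}{a_1}=\ip{a_3}{a_1}$.
\item At $z_1=z_3=0$, in the same way, $F=0$ gives $\ip{a_1}{a_2}=\ip{a_3}{a_2}$.
\item At $z_0=z_3=0$ we have $F=\rho(\mu_1+\mu_2)z_1z_2$. If $F=0$, then $w$ is a nonzero multiple of $a_1-a_2$ with $\ip w{a_3}=0$. This gives $\ip{a_1}{a_3}=\ip{a_2}{a_3}$.
\end{itemize}
Each conclusion is excluded in the present case. Every projective plane curve meets the line $z_3=0$, so the cubics $E=0$ and $F=0$ have no common component. By Lemma~\ref{bezout} they have at most nine common points. These include the three distinct points
\begin{align*}
z_1=z_2=0,\qquad z_0=z_1=0,\qquad z_0=z_2=0,
\end{align*}
none of which belongs to $W$. Hence $|W|\le9-3=6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
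Suppose that $G_p$ contains $K_{3,7}'$, and let $a_1,a_2,a_3$ be the vertices of degree $7$ in this copy. Its seven vertices of degree $3$ all lie in $W$, whereas $|W|\le6$ in each of the three cases. So $G_p$ is $K_{3,7}'$-free.

Given a large $n$, let $p$ be the largest prime with $p^3\le n$. By the prime number theorem, $p=(1-o(1))n^{1/3}$. Adding isolated vertices to $G_p$, we obtain
\begin{align*}
\ex(n,K_{3,7}')\ge\frac12(p^3-p)(p+1)=\Big(\frac12-o(1)\Big)n^{\frac43}.
\end{align*}

\section{Construction of $K_{s,t}'$-free graphs}\label{general}
Fix $s\ge3$. Let $c=1$ if $s$ is odd and $c=2$ if $s$ is even, and put
\begin{align*}
k=\frac{c(s-1)}2,\qquad D=3s+2.
\end{align*}
Note that $2k+c=cs$. Let $\K$ be the algebraic closure of $\F_2$, and let $R$ be the ring $\K^k$ with coordinatewise operations. Let $\mathcal P$ be the space of polynomial maps $\phi:R^2\times R^2\to\K^c$ of degree at most $D$ in the $4k$ coordinates, and let $M=\dim\mathcal P$.

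We first study the equations that a copy of $K_{s,t}'$ will produce. Let $\mathbf a=(a_1,\dots,a_s)$, where $a_i=(u_i,z_i)\in R^2\times\K^c$ and $u_i=(x_i,y_i)$. If $u=(x,y)\in R^2$ and $x-x_i$ is invertible in $R$, define
\begin{align*}
\ell_i(u)=(\xi_i,\,x_i\xi_i-y_i)\in R^2,\qquad\text{where }\xi_i=\frac{y-y_i}{x-x_i}.
\end{align*}
Let $U_{\mathbf a}$ be the open set of all $(u,z)\in R^2\times\K^c$ such that every $x-x_i$ is invertible and $\ell_1(u),\dots,\ell_s(u)$ are pairwise distinct. For $\phi\in\mathcal P$, let $X_{\mathbf a}(\phi)$ be the set of all $(u,z)\in U_{\mathbf a}$ with
\begin{align}\label{legs}
z-z_i=\phi(u,\ell_i(u))-\phi(u_i,\ell_i(u))\qquad(i=1,\dots,s).
\end{align}

\begin{lemma}\label{count}
If $X_{\mathbf a}(\phi)$ is finite, then $|X_{\mathbf a}(\phi)|<(2s)^{2cs}$.
\end{lemma}
\begin{proof}
Let $\delta_i$ be the product of the $k$ coordinates of $x-x_i$. The coordinates of $\delta_i\ell_i(u)$ are polynomials of degree at most $k$. Multiplying the $i$th equation of (\ref{legs}) by $\delta_i^D$, we obtain $cs$ scalar polynomial equations of degree at most $(k+1)D$ in $cs$ variables. Their zero set meets the open set $U_{\mathbf a}$ in the finite set $X_{\mathbf a}(\phi)$, whose points are therefore isolated zeros. Since $(k+1)D\le s(3s+2)<4s^2$, the claim follows from Lemma~\ref{bezout}.
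\end{proof}

\begin{lemma}\label{finite}
There is a nonzero polynomial $\Delta$ on $\mathcal P$ such that, whenever $\Delta(\phi)\ne0$, the set $X_{\mathbf a}(\phi)$ is finite for every $\mathbf a$.
\end{lemma}
\begin{proof}
Let $1\le d\le2k$ and $r=r_d=d(s+3)+1$. Let $Y_d$ be the set of all $(\mathbf a,w^1,\dots,w^r)$, with $w^j=(u^j,z^j)\in U_{\mathbf a}$, such that $u^1,\dots,u^r$ are $(s+3)$-independent and lie in a $d$-dimensional affine subspace of $R^2=\K^{2k}$. These are rank conditions, so $Y_d$ is a variety. The tuple $\mathbf a$ has $cs^2$ coordinates, and the $d$-dimensional affine subspaces form a family of dimension $(d+1)(2k-d)$. Hence
\begin{align*}
\dim Y_d\le cs^2+(d+1)(2k-d)+(d+c)r.
\end{align*}
Let $Z_d\subseteq\mathcal P\times Y_d$ be defined by the conditions $w^1,\dots,w^r\in X_{\mathbf a}(\phi)$.

Fix a point of $Y_d$. Equations (\ref{legs}) for $w^1,\dots,w^r$ impose $csr$ affine linear conditions on $\phi$, and we claim that their linear parts are independent. Given $j$ and $i$, define a scalar polynomial on $R^2\times R^2$ by $g(u,u')=g_1(u)g_2(u)g_3(u')$, where
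\begin{itemize}
\item $g_1$ has degree at most $s+3$, is nonzero at $u^j$, and vanishes at $u^{j'}$ for $j'\ne j$;
\item $g_2$ is a product of $s$ affine linear functions, is nonzero at $u^j$, and vanishes at $u_1,\dots,u_s$;
\item $g_3$ is a product of $s-1$ affine linear functions, is nonzero at $\ell_i(u^j)$, and vanishes at $\ell_{i'}(u^j)$ for $i'\ne i$.
\end{itemize}
Here $g_2$ and $g_3$ exist because $w^j\in U_{\mathbf a}$. Then $\deg g\le D$, and the difference
\begin{align*}
g(u^{j'},\ell_{i'}(u^{j'}))-g(u_{i'},\ell_{i'}(u^{j'}))
\end{align*}
is nonzero exactly when $(j',i')=(j,i)$. Placing $g$ in each of the $c$ coordinates of $\phi$ in turn proves the claim.

So the fibers of $Z_d\to Y_d$ have dimension $M-(2k+c)r$, and Lemma~\ref{fiber} gives
\begin{align*}
\dim Z_d\le M+cs^2-(2k-d)(r-d-1)=M+cs^2-d(2k-d)(s+2).
\end{align*}
Since $r>d(s+2)$ and $d(2k+1-d)\ge2k=c(s-1)$, we get
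\begin{align*}
\dim Z_d-r<M+cs^2-c(s-1)(s+2)<M.
\end{align*}
By Lemma~\ref{fiber} again, the maps $\phi$ whose fiber under $Z_d\to\mathcal P$ has dimension at least $r_d$ lie in a proper closed subset $B_d$ of $\mathcal P$. Choose $\Delta\ne0$ vanishing on $B_1\cup\dots\cup B_{2k}$.

Suppose that some $X_{\mathbf a}(\phi)$ is infinite. Then it contains an irreducible curve $C$. By (\ref{legs}), $u$ determines $z$ on $C$, so the projection of $C$ to $R^2$ spans an affine subspace of some dimension $d\ge1$. By Lemma~\ref{hilbert} with $e=s+3$, the fiber of $Z_d$ over $\phi$ contains a copy of a nonempty open subset of $C^{r_d}$. Hence $\phi\in B_d$ and $\Delta(\phi)=0$.
\end{proof}

The polynomial $\Delta$ depends only on $s$. Let $q>2\deg\Delta$ be a power of $2$, and let
\begin{align*}
L=\{(x,x^q,\dots,x^{q^{k-1}}):x\in\F_{q^k}\}\subseteq R.
\end{align*}
This is a subring isomorphic to $\F_{q^k}$, so its nonzero elements are invertible in $R$. By the linear independence of field automorphisms, an $\F_q$-basis of $L$ is a $\K$-basis of $R$. We write the members of $\mathcal P$ in the coordinates given by such a basis. Put $\phi^*(u,u')=\phi(u',u)$. Then $\Delta(\phi)\Delta(\phi^*)$ is a nonzero polynomial of degree less than $q$ in the coefficients of $\phi$, so it does not vanish on all of $\F_q^M$. We can therefore fix $\phi\in\mathcal P$ with
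\begin{align*}
\Delta(\phi)\ne0,\qquad\Delta(\phi^*)\ne0,\qquad\phi(L^2\times L^2)\subseteq\F_q^c.
\end{align*}

\begin{construction}
Let $H_q$ be the bipartite graph whose parts are two copies of $L\times L\times\F_q^c$, in which $(x,y,z)$ in the first part and $(x',y',z')$ in the second part are adjacent when
\begin{align*}
y+y'&=xx',\\
z+z'&=\phi\big((x,y),(x',y')\big).
\end{align*}
\end{construction}
Each vertex has exactly one neighbor with any prescribed first coordinate. Thus $H_q$ has $2q^{cs}$ vertices and $q^{cs+k}=(q^{cs})^{\frac32-\frac1{2s}}$ edges.

\subsection{Proof of Theorem~\ref{thm2}}
Suppose that $H_q$ contains $K_{s,t}'$, where $t=(2s)^{2cs}$. The $s+t$ vertices coming from $K_{s,t}$ are at even distances from one another, so they lie in the same part. Exchanging the parts replaces $\phi$ by $\phi^*$, so we may assume that they lie in the first part. Let $\mathbf a=(a_1,\dots,a_s)$ list the class of size $s$, and let $w=(u,z)$, with $u=(x,y)$, be a vertex of the class of size $t$.

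Let $v_i=(x_i',y_i',z_i')$ be the vertex joining $a_i$ to $w$ in the copy. As $a_i$ and $w$ are distinct neighbors of $v_i$, the element $x-x_i$ of $L$ is nonzero, and hence invertible. The equations $y+y_i'=xx_i'$ and $y_i+y_i'=x_ix_i'$ give $(x_i',y_i')=\ell_i(u)$. As $v_1,\dots,v_s$ are distinct neighbors of $w$, their first coordinates are distinct, so $w\in U_{\mathbf a}$. Subtracting the second adjacency equations of the edges $wv_i$ and $a_iv_i$ gives (\ref{legs}).

Hence all $t$ choices of $w$ lie in $X_{\mathbf a}(\phi)$, contrary to Lemmas~\ref{count} and~\ref{finite}. So $H_q$ is $K_{s,t}'$-free. For large $n$, take the largest power $q$ of $2$ with $2q^{cs}\le n$, and add isolated vertices. Since $q^{cs}>2^{-cs-1}n$, the resulting graph has $\Omega(n^{\frac32-\frac1{2s}})$ edges.

\section{Conclusion and remarks}\label{conclusion}
Applying (\ref{upper}) with $s$ and $t$ exchanged shows that $t(s)\ge s$ for $s\ge3$. Together with our two constructions, this gives
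\begin{align*}
3\le t(3)\le7\qquad\text{and}\qquad s\le t(s)\le(2s)^{4s}\quad(s\ge3).
\end{align*}
Problem~\ref{prob} thus remains open even for $s=3$, where five values are possible. In particular, we do not know whether $\ex(n,K_{3,3}')=\Omega(n^{\frac43})$. For large $s$, Bukh's theorem \cite{Bukh24} for $K_{s,t}$ suggests asking whether $t(s)\le C^s$ for an absolute constant $C$.

\begin{thebibliography}{99}
\bibitem{ARS99} N. Alon, L. R\'{o}nyai and T. Szab\'{o}. Norm-graphs: variations and applications. \emph{J. Combin. Theory Ser. B}, 76:280--290, 1999.

\bibitem{BBK13} P. Blagojevi\'{c}, B. Bukh and R. Karasev. Tur\'{a}n numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. \emph{Israel J. Math.}, 197:199--214, 2013.

\bibitem{Brown66} W. G. Brown. On graphs that do not contain a Thomsen graph. \emph{Canad. Math. Bull.}, 9:281--285, 1966.

\bibitem{Bukh24} B. Bukh. Extremal graphs without exponentially small bicliques. \emph{Duke Math. J.}, 173, 2024. arXiv:2107.04167.

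\bibitem{BC18} B. Bukh and D. Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem{CJJ26} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan. A proof of the rational exponents conjecture. arXiv:2610.18713.

\bibitem{CJL21} D. Conlon, O. Janzer and J. Lee. More on the extremal number of subdivisions. \emph{Combinatorica}, 41:465--494, 2021.

\bibitem{EP12} T. Eckl and A. Pukhlikov. On the locus of non-rigid hypersurfaces. arXiv:1210.3715.

\bibitem{ERS66} P. Erd\H{o}s, A. R\'{e}nyi and V. T. S\'{o}s. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.}, 1:215--235, 1966.

\bibitem{ES46} P. Erd\H{o}s and A. H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{Fulton} W. Fulton. \emph{Intersection Theory}. Springer, second edition, 1998.

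\bibitem{KKL21} D. Y. Kang, J. Kim and H. Liu. On the rational Tur\'{a}n exponents conjecture. \emph{J. Combin. Theory Ser. B}, 148:149--172, 2021.

\bibitem{KRS96} J. Koll\'{a}r, L. R\'{o}nyai and T. Szab\'{o}. Norm-graphs and bipartite Tur\'{a}n numbers. \emph{Combinatorica}, 16:399--406, 1996.

\bibitem{KST54} T. K\H{o}v\'{a}ri, V. T. S\'{o}s and P. Tur\'{a}n. On a problem of K. Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{Shaf} I. R. Shafarevich. \emph{Basic Algebraic Geometry 1}. Springer, third edition, 2013.

\bibitem{Tseng17} D. Tseng. Collections of hypersurfaces containing a curve. arXiv:1702.06517.

\bibitem{VW19} J. Verstra\"{e}te and J. Williford. Graphs without theta subgraphs. \emph{J. Combin. Theory Ser. B}, 134:76--87, 2019.

\bibitem{ZXG20} T. Zhang, Z. Xu and G. Ge. On the Tur\'{a}n number of 1-subdivision of $K_{3,t}$. arXiv:2002.06795.

\bibitem{ZXG21} T. Zhang, Z. Xu and G. Ge. A polynomial resultant approach to algebraic constructions of extremal graphs. arXiv:2109.15148.
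\end{thebibliography}

\end{document}
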